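\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\refl}{\mathcal{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\from}{\colon}
\newcommand{\iso}{\cong}
\newcommand{\of}{\circ}
\newcommand{\psh}[1]{\widehat{#1}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
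\newtheorem{remark}[thm]{Remark}

\title{Approximable weights and the reflexive completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Avery and Leinster proved that the only shapes of limit that exist in the
reflexive completion of every small category are the empty shape and the
absolute ones. We solve the corresponding problem for every base of
enrichment and every weight. The answer is an approximation property: the
map whose invertibility characterizes absolute weights must, after a
correction for the terminal object, be an epimorphism. For completions of
large categories, only the absolute weights remain. Over $\Set$, we show
that a single small category excludes all the other shapes if and only if
the measurable cardinals do not form a proper class, and we determine the
extra shapes that appear when hom-sets are finite.
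\end{abstract}

\tableofcontents

\section{Introduction}

Completing an ordered set by cuts produces all meets and joins. The same
construction makes sense for any category, enriched or not, and one can ask
which limits it produces there.

Let $\A$ be a small category enriched in $\V$. The \emph{conjugate} of $X
\from \A^\op \to \V$ is the functor $X^\vee \from \A \to \V$ given by
\[
X^\vee(a) = [\A^\op, \V](X, \A(-, a)),
\]
and dually. One calls $X$ \emph{reflexive} if the evaluation map $\eta_X
\from X \to X^{\vee\vee}$ is invertible. The reflexive functors form the
\emph{reflexive completion} $\refl(\A)$, introduced by Isbell~\cite{Isb}.

Two answers to our question are known, and they point in opposite
directions. When $\V$ is a quantale, $\refl(\A)$ has all limits. This covers
the Dedekind--MacNeille completion and its metric
analogue~\cite{Wil,SZ}. When $\V = \Set$, on the other hand, Avery and
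Leinster proved that $\I$-limits exist in $\refl(\A)$ for all small $\A$
only if $\I$ is empty or an absolute limit shape (\cite{AL}, Theorem~11.6).

Both are instances of one theorem. Among the endomorphisms of a weight $W
\from \J \to \V$, those that factor through a representable play the part
of operators of finite rank. They are collected by a map
\[
\kappa \from \int^j W^\vee(j) \otimes W(j) \to [\J, \V](W, W),
\]
and $W$ is absolute just when $\kappa$ is an \emph{isomorphism}. We will see
that $W$-limits exist in every $\refl(\A)$ just when $\kappa$, together with
a term accounting for the terminal object, is an \emph{epimorphism}. In a
quantale every map is epic. In $\Set$ an epimorphism must hit the identity
of $W$. Other bases lie between these extremes.

\paragraph*{Content of the paper}
Section~\ref{sec:weights} defines the relevant class of weights, the
approximable ones, and Section~\ref{sec:examples} identifies them over
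various bases. Section~\ref{sec:codensity} relates reflexivity to codensity
and constructs the counterexamples that we need. The main result is
Theorem~\ref{thm:main}: for any complete and cocomplete symmetric monoidal
closed $\V$, the reflexive completion of every small $\V$-category has
$W$-limits if and only if $W$ is approximable. If large categories are
allowed, `approximable' becomes `absolute' (Theorem~\ref{thm:large}).

The answer for $\Set$ can fail in both directions. Over Banach spaces,
reflexive completions have powers by all finite-dimensional spaces, although
these are rarely absolute. Over graded sets, they need not have a terminal
object.

The last two sections sharpen the theorem for $\Set$ itself. Avery and
Leinster exclude each shape by a category built from that shape. We show
that one countable category excludes them all if and only if there is no
measurable cardinal, and that some small category does so if and only if
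the measurable cardinals are bounded (Theorem~\ref{thm:meas}). For
categories with finite hom-sets there are always extra limits, and we
classify them (Theorem~\ref{thm:stable}). For instance, the reflexive
completion of a finite category has fixed-point objects for all actions of
the group $\mathbb{Q}$.

\paragraph*{Relationship to earlier work}
Theorems~\ref{thm:main} and~\ref{thm:large} extend Theorem~11.6 and
Corollary~11.8 of~\cite{AL}, which treat conical limits over $\Set$. The
introduction of that paper names Theorem~11.6 as a result particular to
$\Set$, and our proof for general $\V$ uses a different construction. We do
reuse their construction over $\Set$, as Lemma~\ref{lemma:min}.

The theory of absolute weights is due to Street~\cite{Str}; see also Kelly
and Schmitt~\cite{KS}. The link between codensity and measurable cardinals
is Isbell's~\cite{Isb} (see also Theorem~A.5 of~\cite{AR}), and
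Proposition~\ref{propn:witness} adapts his ultrafilter argument. Another
categorical equivalent of a proper class of measurable cardinals was
recently found by Gei\ss, P\"utzst\"uck and Ramzi~\cite{GPR}. The
interchange of limits used in Sections~\ref{sec:meas} and~\ref{sec:finite}
is modelled on Grothendieck's double limit criterion~\cite{Gro}.

\paragraph*{Conventions}
Throughout, $\V$ is a complete and cocomplete symmetric monoidal closed
category, with unit $I$, initial object $0$ and terminal object $1$. Until
Section~\ref{sec:meas}, categories, functors and limits are enriched in
$\V$, as in Kelly~\cite{Kel}. For small $\A$ we write $\psh{\A} = [\A^\op,
\V]$.

An equation involving variables, each occurring once on each side, denotes
an equality of maps out of a tensor product. We often use the fact that $S
\otimes -$ preserves colimits, hence also jointly epic families.

Evaluation at $a \in \A$ is a representable functor on $\refl(\A)$. So a
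diagram in $\refl(\A)$ has a limit if and only if its pointwise limit is
reflexive.

\section{Approximable weights}
\label{sec:weights}

A \demph{weight} is a functor $W \from \J \to \V$ with $\J$ small. Given
$W$, let $\K$ be the full subcategory of $[\J, \V]^\op$ on the
representables $j = \J(j, -)$ and the two objects $\ell = W$ and $t = 0$. We
treat these objects as distinct even if some are isomorphic. Thus, $\ell$ is
the $W$-limit of $\J \hookrightarrow \K$, the object $t$ is terminal, and
\[
\K(\ell, j) = W(j), \qquad \K(j, \ell) = W^\vee(j).
\]
Put
\[
E = \K(\ell, \ell) = [\J, \V](W, W),
\qquad
Z = \K(t, \ell) = [\J, \V](W, 0).
\]
Composition through the objects of $\J$ defines
\[
\kappa \from \int^j W^\vee(j) \otimes W(j) \to E,
\]
and composition through $t$ defines, for each $S \in \V$, a map
\[
\zeta_S \from Z \otimes S \xrightarrow{Z \otimes !} Z \otimes 1
= \K(t, \ell) \otimes \K(\ell, t) \to E.
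\]
In particular, $\zeta_I \from [\J, \V](W, 0) \to [\J, \V](W, W)$ is the map
induced by $0 \to W$.

\begin{defn}
The weight $W$ is \demph{approximable} if for every $S \in \V$, the maps $S
\otimes \kappa$ and $S \otimes \zeta_S$ into $S \otimes E$ are jointly epic.
\end{defn}

\begin{remark}
\label{rmk:zeta}
If there is a map $S' \to S$ then $\zeta_{S'}$ factors through $\zeta_S$.
Also, $\zeta_{S \otimes 1}$ factors through $\zeta_S$. Indeed, the monoid $1
= \K(t, t)$ acts on $Z$ by a map $a \from Z \otimes 1 \to Z$, and $\zeta_{1
\otimes S} = \zeta_S \of (a \otimes S)$ by associativity and the terminality
of $t$.
\end{remark}

For most familiar bases, the quantifier over $S$ can be removed. Call $\V$
\demph{reduced} if $S \otimes {!} \from S \otimes (1 \otimes S) \to S \otimes
1$ is epic for all $S$. This holds if $\V$ is thin (a preorder), if $\V$ is
pointed ($0 \iso 1$), or if $\V$ is cartesian, in which case the diagonal
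provides a section.

\begin{lemma}
\label{lemma:reduced}
\begin{enumerate}
\item The weight with empty domain is approximable if and only if $\V$ is
reduced.
\item If $\V$ is reduced, then $W$ is approximable if and only if $\kappa$
and $\zeta_I$ are jointly epic.
\item If $\V$ is pointed, then $W$ is approximable if and only if $\kappa$
is epic.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), the domain of $\kappa$ is $0$ and $E = Z = 1$, so the two
definitions coincide.

For `only if' in~(ii), take $S = I$. For `if', consider two maps out of $S
\otimes E$ that agree on $S \otimes \kappa$ and $S \otimes \zeta_S$. They
agree on $S \otimes \zeta_{1 \otimes S}$ by Remark~\ref{rmk:zeta}, hence on
$S \otimes \zeta_1$ since $\V$ is reduced, hence on $S \otimes \zeta_I$. So
they are equal.

Part~(iii) follows, since then $Z \iso 0$.
\end{proof}

A weight $W$ is \demph{absolute} if every functor preserves $W$-limits. We
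use the standard fact that this is equivalent to the preservation of small
colimits by $[\J, \V](W, -)$, and also to the invertibility of $\kappa$. Each
condition says that the profunctor $W$ has an adjoint (\cite{Str} and
Section~6 of~\cite{KS}). So absolute weights are approximable.

\begin{lemma}
\label{lemma:monic}
If $\kappa$ is epic then it is monic.
\end{lemma}

\begin{proof}
The monoid $E$ acts on both sides of the domain $N$ of $\kappa$, and the
relation defining the coend gives $\kappa(n) \cdot n' = n \cdot \kappa(n')$.
Let $u, v \from S \to N$ with $\kappa u = \kappa v$. Then
\[
u(s) \cdot \kappa(n') = \kappa(u(s)) \cdot n'
= \kappa(v(s)) \cdot n' = v(s) \cdot \kappa(n').
\]
Since $S \otimes \kappa$ is epic, $u(s) \cdot e = v(s) \cdot e$ for $e \in
E$. Now put $e = \id$.
\end{proof}

\section{Examples of approximable weights}
\label{sec:examples}

We begin with the two cases mentioned in the introduction.

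\begin{example}
\label{eg:set}
Let $\V$ be the cartesian closed category of sets, posets, small categories
or simplicial sets. In each, epimorphisms are surjective on points, and a
point of a coproduct lies in one summand. So if $W$ is approximable then
$\id_W$ factors through a representable or through $0$. Conversely, such a
factorization makes $\kappa$ or $\zeta_I$ split epic. Hence the approximable
weights are $0$ and the retracts of representables.

The constant weight $1 \from \I \to \Set$ is $0$ just when $\I$ is empty. It
is a retract of $\I(k, -)$ just when there is a cone on $\id_\I$ with vertex
$k$.
\end{example}

\begin{example}
\label{eg:thin}
If $\V$ is thin then every weight is approximable. Conversely, suppose that
the weight for equalizers is approximable. Here $\J$ is free on $j
\rightrightarrows j'$ and $W$ is constant at $I$. We have $E = I$ and $Z =
W^\vee(j') = 0$, and the $j$-component of $\kappa$ is the equalizer of the
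two coprojections $I \rightrightarrows I + I$. This equalizer is therefore
epic, so the coprojections are equal. Then there is at most one map from $I$
to any internal hom, and $\V$ is thin.
\end{example}

\begin{example}
Let $\V$ be pointed and balanced, such as the category of pointed sets, of
sup-lattices, or of modules or chain complexes over a commutative ring. By
Lemmas~\ref{lemma:reduced} and~\ref{lemma:monic}, the approximable weights
are exactly the absolute ones.
\end{example}

\begin{example}
\label{eg:ban}
Let $\V$ be the category of Banach spaces and linear contractions, with the
projective tensor product. The epimorphisms are the maps with dense image.
The endomorphisms of $W$ factoring through representables span an ideal of
the unital Banach algebra $E$, and a dense ideal contains an invertible
element. So $W$ is approximable if and only if $\id_W$ is a finite sum of
bounded natural transformations factoring through representables.

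When $\J$ is the unit category, $W$ is a Banach space, and it is
approximable just when it has finite dimension $n$. It is not absolute if $n
\geq 2$, because the tensor representing $\id_W$ has trace $n$ and hence
norm at least $n$.
\end{example}

\begin{example}
\label{eg:tf}
Let $\V$ be the category of torsion-free abelian groups, and let $W$ be the
trivial representation $\mathbb{Z}$ of a group $G$. This is the weight for
fixed points. If $G$ is infinite then $W^\vee = 0$. If $G$ is finite then
$\kappa$ has image $|G|\mathbb{Z} \subseteq \mathbb{Z}$, so it is epic in
$\V$. Thus, $W$ is approximable just when $G$ is finite, but absolute only
when $G$ is trivial.
\end{example}

\begin{example}
In Akbarov's category of stereotype spaces~\cite{Akb}, the epimorphisms are
again the maps with dense image. A space $W$ is therefore an approximable
weight just when the operators of finite rank are dense in its internal
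endomorphism space. This is the stereotype form of Grothendieck's
approximation property, and is the reason for our terminology.
\end{example}

\begin{example}
\label{eg:graded}
Let $\V$ be the category of $\mathbb{N}$-graded sets, with degrees adding
under $\otimes$. Let $S$ be a single point of degree $1$. Then $S \otimes 1$
has a point of degree $1$ and $S \otimes 1 \otimes S$ does not. So $\V$ is
not reduced, and the empty weight is not approximable.
\end{example}

\section{Limits and codensity}
\label{sec:codensity}

Let $\CC$ be a full subcategory of a small category $\B$. An object $b \in
\B$ is a \demph{canonical limit} of $\CC$ if for every $x \in \B$, the map
\begin{equation}
\label{eq:canonical}
\B(x, b) \to [\CC, \V]\bigl(\B(b, -), \B(x, -)\bigr)
\end{equation}
induced by composition is invertible. Thus, $\CC$ is codense when every
object is a canonical limit of it.

Reflexivity involves both density and codensity. The first lemma lets us
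test codensity alone.

\begin{lemma}
\label{lemma:tower}
Let $\CC$ be a full subcategory of a small category $\B$. There are a small
category $\A$ and functors $\iota \from \CC \to \A$ and $\pi \from \A \to \B$
such that:
\begin{enumerate}
\item $\A(-, \iota c) \iso \B(\pi -, c)$ naturally in $c \in \CC$;
\item for $b \in \B$, the functor $\B(\pi -, b)$ is reflexive if and only if
$b$ is a canonical limit of $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects of $\A$ are the pairs $(x, n)$ with $x \in \B$ and $n \in
\mathbb{N}$, and the pairs $(c, \infty)$ with $c \in \CC$. Put
\[
\A((x, m), (y, n)) =
\begin{cases}
\B(x, y) & \text{if } m \leq n \\
0 & \text{otherwise,}
\end{cases}
\]
with composition inherited from $\B$. Put $\pi(x, n) = x$ and $\iota c = (c,
\infty)$. Then~(i) is immediate.

A presheaf on $\A$ has a restriction to each level $n \leq \infty$, and the
identities of $\B$ give transition maps from higher levels to lower ones. A
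family of maps between two presheaves is natural just when it is natural on
each level and commutes with the transition maps. For $U \in \psh{\B}$, the
transition maps of $U\pi$ are identities. This has two consequences.

First, maps $U\pi \to U'\pi$ correspond to maps $U \to U'$.

Second, for finite $n$, maps $U\pi \to \A(-, (y, n))$ correspond to maps $U
\to 0$. Indeed, the component at level $n + 1$ is a map $U \to 0$. The
components at higher levels must equal it (or its restriction to $\CC$), and
those at lower levels must be its composite with $0 \to \B(-, y)$.

Apply these two facts to $U = S \otimes \B(-, b)$, for all $S \in \V$.
Writing $X = \B(\pi -, b)$, the Yoneda lemma gives
\[
X^\vee(c, \infty) \iso \B(b, c),
\qquad
X^\vee(y, n) \iso 0 \quad (n < \infty).
\]
Since $\iota$ is full and faithful and $\A(\iota c, (y, n)) = 0$ for finite
$n$, the functor $X^\vee$ is the left Kan extension of $\B(b, -)|_\CC$ along
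$\iota$. Hence
\[
X^{\vee\vee}(x, m) \iso [\CC, \V]\bigl(\B(b, -), \B(x, -)\bigr).
\]
The evaluation map $X^\vee(c, \infty) \otimes X(x, m) \to \A((x, m), (c,
\infty))$ is composition in $\B$. So the $(x, m)$-component of $\eta_X$
is~\eqref{eq:canonical}, proving~(ii).
\end{proof}

\begin{propn}
\label{propn:necessary}
Let $W$ be a weight. Suppose that for every small category $\B$ and full
subcategory $\CC$, every $W$-limit in $\B$ of a diagram in $\CC$ is a
canonical limit of $\CC$. Then $W$ is approximable.
\end{propn}

The idea is to adjoin to $\K$ a cokernel pair, whose symmetry cannot be
detected by the objects of $\J$.

\begin{proof}
Fix $S \in \V$. Regard $\K$ as a full subcategory of $\psh{\K}$, in which
$t$ is still terminal. Put $P_0 = S \otimes \K(-, \ell)$. There are maps
\begin{align*}
\theta_j &\from S \otimes \K(j, \ell) \otimes \K(-, j) \to P_0
\qquad (j \in \J), \\
\theta_t &\from S \otimes Z \otimes S \otimes \K(-, t)
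\to S \otimes Z \otimes \K(-, t) \to P_0,
\end{align*}
given by composition and the unique map $S \otimes \K(-, t) \to \K(-, t)$.
At $\ell$, the maps $\theta_j$ factor through $S \otimes \kappa$, and
$\theta_t$ is $S \otimes \zeta_{S \otimes 1}$. By Remark~\ref{rmk:zeta}, it
suffices to prove that the $\theta$s are jointly epic at $\ell$.

Let $i_0, i_1 \from P_0 \to P$ be the cokernel pair of the map that the
$\theta$s induce on the coproduct of their domains. Let $\sigma \from P \to
P$ be the automorphism exchanging $i_0$ and $i_1$. Colimits in $\psh{\K}$
are pointwise, so it suffices to prove that $\sigma_\ell = \id$.

We define a category $\B$ whose objects are those of $\K$ together with $P$.
For $x \in \K$, put $\bar{x} = x$ and $q_x = \id_x$. Put $\bar{P} = t$, and
let $q_P \from P \to t$ be the unique map. The objects
\[
\B'(x, y) = \psh{\K}(\bar{x}, y)
\]
have an associative composition, sending $g \in \B'(y, y')$ and $f \in \B'(x,
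y)$ to $g q_y f$. The objects of $\K$ have identities for this composition.
Form $\B$ by freely adjoining an identity at $P$, so that $\B(P, P) = I +
\B'(P, P)$ and the other hom-objects are those of $\B'$.

Now $\K$ is a full subcategory of $\B$, and $\B(P, -)|_\K = \K(t, -)$. So
$\ell$ is the $W$-limit of $\J \hookrightarrow \B$. By hypothesis, it is a
canonical limit of the full subcategory $\CC = \J \cup \{P\}$.

Define $\alpha_x \from \B(\ell, x) \to \B(\ell, x)$ for $x \in \CC$ by
$\alpha_j = \id$ and $\alpha_P = \sigma_\ell$. We claim that $\alpha$ is
natural, that is,
\[
\alpha_y(g q_x f) = g q_x \alpha_x(f)
\qquad (g \in \B'(x, y),\ f \in \B(\ell, x))
\]
for all $x, y \in \CC$. The right-hand side is $g q_x f$, since $q_P \sigma =
q_P$. So only the case $y = P$ needs proof. There, $g$ ranges over
$P(\bar{x})$, and the maps $i_0, i_1 \from P_0(\bar{x}) \to P(\bar{x})$ are
jointly epic. It is therefore enough to show that $i_0$ and $i_1$ agree on
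\[
P_0(\bar{x}) \otimes \B(\ell, x) \to P_0(\ell),
\qquad
g_0 \otimes f \mapsto g_0 q_x f.
\]
When $x = j$, this map is the $\ell$-component of $\theta_j$. When $x = P$,
it is $S \otimes \zeta_{P(\ell)}$. There is a jointly epic pair of maps $S
\otimes E \to P(\ell)$, so we may replace it by $S \otimes \zeta_{S \otimes
E}$, which factors through the $\ell$-component $S \otimes \zeta_{S \otimes
1}$ of $\theta_t$. This proves the claim.

Since $\ell$ is a canonical limit of $\CC$, the transformation $\alpha$ is
precomposition with some map $e \from \ell \to \ell$. The equations $\alpha_j
= \id$ say that $e$ commutes with the limit cone, so $e = \id$. Hence
$\sigma_\ell = \alpha_P = \id$.
\end{proof}

\section{Weighted limits in reflexive completions}
\label{sec:main}

It remains to construct the limits whose weights are approximable.

\begin{propn}
\label{propn:sufficient}
Let $W \from \J \to \V$ be approximable and let $\A$ be small. Then the
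pointwise $W$-limit of any diagram $D \from \J \to \refl(\A)$ is reflexive.
\end{propn}

\begin{proof}
Write $T$ for the endofunctor $(\ )^{\vee\vee}$ of $\psh{\A}$. Sending a
weight $U$ to the pointwise limit $\{U, D\}$ extends $D$ to a functor $\K \to
\psh{\A}$, which we also call $D$. Then $Dt$ is terminal and $L = D\ell$ is
the limit in question.

As $\eta$ is invertible at each $Dj$, there are comparison maps
\[
T\{U, D\} \to \{U, TD\} \iso \{U, D\},
\]
which are natural in $U$ and are retractions of $\eta$. Let $r \from TL \to
L$ be the one at $U = W$. Thus,
\begin{equation}
\label{eq:retraction}
r \of \eta_L = \id,
\qquad
r \of TD(e) = D(e) \of r \quad (e \in E).
\end{equation}
We must show that $\eta_L \of r = \id$.

For reflexive $X$ and variables $f \in \psh{\A}(L, X)$ and $g \in \psh{\A}(X,
L)$, we have $T(gf) = \eta_L \of g \of \eta_X^{-1} \of Tf$, and so $T(gf) =
\eta_L \of r \of T(gf)$. By~\eqref{eq:retraction}, it follows that
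\begin{equation}
\label{eq:key}
TD(e) = \eta_L \of D(e) \of r
\end{equation}
whenever $D(e)$ is expressed as a composite through a reflexive object.

Fix $a \in \A$, and put $H = \A(-, a)$ and $S = \psh{\A}(L, H) = L^\vee(a)$.
Equation~\eqref{eq:key} holds on $\kappa$, because each $Dj$ is reflexive. It
also holds on $\zeta_S$. Indeed, since $Dt$ is terminal,
\[
D(\zeta_S(z \otimes \xi')) = \bigl(D(z) \of {!_H}\bigr) \of \xi'
\qquad (z \in Z,\ \xi' \in S),
\]
where $!_H \from H \to Dt$ is the unique map, and $H$ is reflexive. So the
two maps $S \otimes E \to \psh{\A}(TL, TH)$ given by
\[
\xi \otimes e \mapsto T\xi \of TD(e),
\qquad
\xi \otimes e \mapsto T\xi \of \eta_L \of D(e) \of r
\]
agree on $S \otimes \kappa$ and $S \otimes \zeta_S$. By approximability they
are equal. Putting $e = \id$ gives
\[
T\xi = T\xi \of \eta_L \of r \qquad (\xi \in L^\vee(a)).
\]

Finally, $TL$ is the end $\int_a [L^\vee(a), \A(-, a)]$, and its projection
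at $a$ is the transpose of $\xi \mapsto \eta_H^{-1} \of T\xi$. We have shown
that $\eta_L \of r$ commutes with every projection, so it is the identity.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category.
The following conditions on a weight $W$ are equivalent:
\begin{enumerate}
\item $\refl(\A)$ has $W$-limits for every small $\V$-category $\A$;
\item for every small $\V$-category $\B$ and full subcategory $\CC$, every
$W$-limit in $\B$ of a diagram in $\CC$ is a canonical limit of $\CC$;
\item $W$ is approximable.
\end{enumerate}
\end{thm}

Since $\refl(\A^\op) \simeq \refl(\A)^\op$, the same weights govern colimits.

\begin{proof}
Assume~(i), and let $b$ be the $W$-limit in $\B$ of $D \from \J \to \CC$. In
the notation of Lemma~\ref{lemma:tower}, $\B(\pi -, b)$ is the pointwise
$W$-limit of the representables $\A(-, \iota Dj)$. It is therefore reflexive,
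and that lemma gives~(ii). Proposition~\ref{propn:necessary} shows that~(ii)
implies~(iii), and Proposition~\ref{propn:sufficient} that~(iii)
implies~(i).
\end{proof}

Example~\ref{eg:set} now recovers the classification of Avery and Leinster,
and Example~\ref{eg:thin} the completeness theorem for quantales.
Examples~\ref{eg:ban} and~\ref{eg:tf} give limits that always exist but are
neither absolute nor empty. Lemma~\ref{lemma:reduced} and
Example~\ref{eg:thin} also give the following.

\begin{cor}
The reflexive completion of every small $\V$-category has a terminal object
if and only if $\V$ is reduced. The reflexive completion of every small
$\V$-category has equalizers if and only if $\V$ is thin.
\qed
\end{cor}

Now let $\A$ be possibly large. A functor $X \from \A^\op \to \V$ is
\demph{small} if it is the left Kan extension of its restriction to some
small full subcategory. The small functors are closed under small colimits
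and form a category $\psh{\A}$. Following Section~5 of~\cite{AL}, $X$ is
called reflexive if $X$ and $X^\vee$ are small and $\eta_X$ is invertible.

\begin{thm}
\label{thm:large}
The following conditions on a weight $W$ are equivalent:
\begin{enumerate}
\item $\refl(\A)$ has $W$-limits for every $\V$-category $\A$, small or
large;
\item $W$ is absolute.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(ii), and let $L$ be the pointwise $W$-limit of $D \from \J \to
\refl(\A)$. Since $[\J, \V](W, -)$ preserves small colimits, it is isomorphic
to $W^\vee * -$. So $L \iso W^\vee * D$ is small, and is the limit of $D$ in
$\psh{\A}$. Each functor $\psh{\A}(-, \A(-, a)) \from \psh{\A} \to \V^\op$
preserves this limit, so $L^\vee \iso W * D^\vee$ is small too. Conjugating
again gives $L^{\vee\vee} \iso \{W, D^{\vee\vee}\}$, and identifies $\eta_L$
with the isomorphism $\{W, \eta_D\}$.

Assume~(i). Form $\A$ by adjoining to $\J$ an object $z_\beta$ for each
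ordinal $\beta$, with $\A(z_\beta, j) = W(j)$, $\A(z_\beta, z_\beta) = I$, and
all other new hom-objects $0$. The pointwise $W$-limit $L$ of the
representables $\A(-, j)$ has $L(j) = W^\vee(j)$ and $L(z_\beta) = E$. It is
reflexive, so it is the left Kan extension of its restriction to a small
full subcategory $\A_0$, which we may enlarge to contain $\J$.

Choose $z_\beta \notin \A_0$. The functor $\A(z_\beta, -)|_{\A_0}$ is $W$ on
$\J$ and $0$ elsewhere, so it is the left Kan extension of $W$ along $\J
\hookrightarrow \A_0$. Hence
\[
\int^{j \in \J} W^\vee(j) \otimes W(j)
\iso \int^{x \in \A_0} L(x) \otimes \A(z_\beta, x)
\iso L(z_\beta) = E.
\]
This composite is $\kappa$, so $W$ is absolute.
\end{proof}

\section{Limits and measurable cardinals}
\label{sec:meas}

From here on, $\V = \Set$ and limits are conical. A \demph{shape} is a small
category $\I$. It is absolute just when it admits a cone on the identity
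(\cite{AL}, Lemma~11.5). Call a small category $\A$ a \demph{universal
witness} if $\refl(\A)$ has $\I$-limits only when $\I$ is empty or absolute.
We determine when a universal witness exists, and how small it can be.

For a category $\CC$, let $\CC^+$ be obtained by adjoining an object $z$ with
\[
\CC^+(z, z) = \{\id\}, \qquad \CC^+(z, c) = \{0, 1\}, \qquad
\CC^+(c, z) = \varnothing
\]
for $c \in \CC$, every map of $\CC$ acting as the identity on $\{0, 1\}$.
This construction and the idea of the next lemma come from the proof of
Theorem~11.6 of~\cite{AL}.

\begin{lemma}
\label{lemma:min}
Let $\CC$ be small, let $L$ be a presheaf on $\CC^+$, and let $r \neq r'$ in
$L(z)$. Suppose that for some $c \in \CC$, there are four elements of
$L^\vee(c)$ whose $z$-components $L(z) \to \{0, 1\}$ agree outside $\{r,
r'\}$ and take all four pairs of values at $(r, r')$. Then $L$ is not
reflexive.

In particular, $L$ is not reflexive if $\CC$ is nonempty, $L$ is empty on
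$\CC$, and $|L(z)| \geq 2$.
\end{lemma}

\begin{proof}
Define $\alpha \from L^\vee \to \CC^+(z, -)$ by $\alpha_x(\xi) =
\min\{\xi_z(r), \xi_z(r')\}$ for $x \in \CC$, with $\alpha_z$ the unique map.
Composing $\xi$ with a map of $\CC$ leaves $\xi_z$ unchanged, and composing
with $\varepsilon \from z \to x$ makes it constant at $\varepsilon$. So
$\alpha$ is natural.

On the four given elements, evaluation at a member of $L(z)$ depends on at
most one of $\xi_z(r)$ and $\xi_z(r')$, whereas $\alpha$ depends on both. So
$\alpha$ is not in the image of $\eta_L$. In the particular case, every
function $L(z) \to \{0, 1\}$ is the $z$-component of an element of
$L^\vee(c)$.
\end{proof}

We will use a result of Isbell (Proposition~8.2 of~\cite{AL}): if $\A$ is a
small, full, dense and codense subcategory of $\B$, then $\B(-, b)|_\A$ is
reflexive for all $b \in \B$.

\begin{lemma}
\label{lemma:points}
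Let $\B$ be a category with a terminal object $1$, in which every object $b$
has a point $1 \to b$. Let $\TT$ be a small, full, dense and codense
subcategory containing $1$. Suppose that $\refl(\TT^+)$ has $\I$-limits, where
$\I$ is nonempty. Then $\I$ is connected, and every diagram $\I \to \B$ has a
cone with vertex $1$.
\end{lemma}

\begin{proof}
First we show that $\TT^+$ is dense and codense in $\B^+$. By the Yoneda
lemma, we need only consider transformations out of the restrictions to
$\TT^+$ of $\B^+(-, b)$ and $\B^+(b, -)$, for $b \in \B$.

Take a transformation $\B^+(-, b) \to \B^+(-, x)$. Since $b$ has a point, $x
\neq z$. On $\TT$, the transformation is induced by a unique map $b \to x$.
Its $z$-component is the identity, as each map $z \to b$ factors through
$1$. This proves density.

Since $\B^+(b, z)$ is empty, a transformation $\B^+(b, -) \to \B^+(x, -)$ on
$\TT^+$ is the same as one on $\TT$. For $x \in \B$ it is induced by a unique
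map $x \to b$. For $x = z$ it is constant, with the value in $\{0, 1\}$ that
it takes at $b \to 1$. This proves codensity.

So for any $D \from \I \to \B$, the presheaves $\B^+(-, Di)$ on $\TT^+$ are
reflexive, and by hypothesis so is their pointwise limit $L$. Note that $L(z)
= \{0, 1\}^{\pi_0 \I}$.

Suppose that $\I$ is disconnected, and take $D$ constant at $1$. Then $L$ is
a singleton at each object of $\TT$. The $z$-components of elements of
$L^\vee(1)$ are exactly the functions $L(z) \to \{0, 1\}$ sending the
constant families $0$ and $1$ to $0$ and $1$, respectively. Taking $r$ and
$r'$ to be distinct nonconstant families contradicts Lemma~\ref{lemma:min}.

Now suppose that some $D$ has no cone with vertex $1$. Since every object has
a point, $L$ is empty on $\TT$. This again contradicts
Lemma~\ref{lemma:min}.
\end{proof}

We apply this lemma to categories of Chu spaces~\cite{Barr}, in the following
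form. For a set $\Lambda$, a \demph{$\Lambda$-space} $(X, F)$ is a nonempty
set $X$ with a set $F \subseteq \Lambda^X$ that contains the constants and
separates points. A \demph{map} $(X, F) \to (X', F')$ is a function $h \from X
\to X'$ such that $f'h \in F$ for all $f' \in F'$. The one-point space is
terminal, and the points of $(X, F)$ are the elements of $X$.

\begin{propn}
\label{propn:witness}
Let $\lambda$ be an infinite cardinal with no measurable cardinal greater
than it. Then there is a universal witness with $\lambda$ maps.
\end{propn}

\begin{proof}
Take a set $\Lambda$ of cardinality $\lambda$, containing distinct elements
$0$ and $1$. Define $d \from \Lambda^4 \to \Lambda$ by $d(x, y, u, v) = u$ if
$x = y$, and $d(x, y, u, v) = v$ otherwise. Let $F_n$ be the set of functions
$\Lambda^n \to \Lambda$ generated from the projections and constants by $d$.

Let $\TT$ be the category of $\Lambda$-spaces $(\Lambda^n, F_n)$ for $n \geq
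0$, and let $\B$ consist of these together with all the spaces $(X,
\Lambda^X)$. For $(X, F) \in \B$, a map $(X, F) \to (\Lambda^n, F_n)$ is an
$n$-tuple of elements of $F$. So $\TT$ and $\TT^+$ have $\lambda$ maps.

We show that $\TT$ is dense and codense in $\B$. By the Yoneda lemma, we need
only treat $b = (X, \Lambda^X)$. Let $b' = (X', F') \in \B$. By naturality
with respect to points, a transformation $\B(-, b) \to \B(-, b')$ on $\TT$ is
composition with a unique function $X \to X'$. Every such function is a map
$b \to b'$, so $\TT$ is dense.

A transformation $\B(b, -) \to \B(b', -)$ on $\TT$ is determined by its
component $\alpha \from \Lambda^X \to F'$ at $n = 1$, which preserves the
constants and $d$. Fix $x' \in X'$ and put $\beta(f) = \alpha(f)(x')$. For
characteristic functions of subsets of $X$,
\[
\chi_Y = d(\chi_Y, 1, 1, 0), \quad
\chi_{X \setminus Y} = d(\chi_Y, 0, 1, 0), \quad
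\chi_{Y \cap Y'} = d(\chi_Y, 1, \chi_{Y'}, 0).
\]
So $\UU = \{Y : \beta(\chi_Y) = 1\}$ is an ultrafilter on $X$. If $f \in
\Lambda^X$ and $\beta(f) = c$, then $\beta(d(f, c, 1, 0)) = 1$, so $f^{-1}(c)
\in \UU$. Thus, every partition of $X$ into at most $\lambda$ parts has a part
in $\UU$; that is, $\UU$ is $\lambda^+$-complete.

The completeness of a nonprincipal countably complete ultrafilter is a
measurable cardinal (\cite{Jech}, Chapter~10). So $\UU$ is principal, say at
$h(x')$, and then $\beta(f) = f(h(x'))$ for all $f$. Hence $\alpha(f) = fh$,
and $h$ is the unique map $b' \to b$ inducing $\alpha$. So $\TT$ is codense.

Now suppose that $\I$ is nonempty and $\refl(\TT^+)$ has $\I$-limits. The
functor $\coprod_{k \in \I} \I(k, -)$ takes values in nonempty sets, so
defines a diagram in $\B$. By Lemma~\ref{lemma:points}, it has a cone with
vertex $1$ and $\I$ is connected. The cone therefore lies in a single summand
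$\I(k, -)$, and so is a cone on $\id_\I$.
\end{proof}

In the other direction, ultrafilters provide extra maps in $\refl(\A)$. An
ultrafilter $\UU$ on a set $P$ is \demph{$\A$-complete} if every function from
$P$ to a hom-set of $\A$ is constant on a member of $\UU$. We write $\lim_{p
\to \UU}$ for that constant value.

\begin{lemma}
\label{lemma:ultra}
Let $\A$ be small and let $\UU$ be an $\A$-complete ultrafilter on $P$. For
any family $(g_p \from X \to Y)_{p \in P}$ in $\psh{\A}$ with $Y$ reflexive,
there is a unique map $g = \lim_{p \to \UU} g_p \from X \to Y$ such that
\[
\xi(g(x)) = \lim_{p \to \UU} \xi(g_p(x))
\qquad (x \in X(a),\ \xi \in Y^\vee(c)).
\]
These limits commute with precomposition by any map, and with postcomposition
by maps in $\refl(\A)$. Hence for any family $(h_q \from Y \to Y')$ in
$\refl(\A)$ and $\A$-complete ultrafilter $\UU'$ on its index set,
\begin{equation}
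\label{eq:double}
\lim_{p \to \UU} \lim_{q \to \UU'} h_q g_p
= \lim_{q \to \UU'} \lim_{p \to \UU} h_q g_p.
\end{equation}
\end{lemma}

\begin{proof}
Since $Y \iso Y^{\vee\vee}$, maps $g \from X \to Y$ correspond to natural
families $X(a) \times Y^\vee(c) \to \A(a, c)$, by $(x, \xi) \mapsto
\xi(g(x))$. Each naturality equation involves only two values of the family,
so it passes to the limit. Precomposing with $f$ substitutes $f(x)$ for $x$,
and postcomposing with $h$ substitutes $\xi h$ for $\xi$, so both commute with
limits. Both sides of~\eqref{eq:double} are therefore equal to $(\lim h_q)
\of (\lim g_p)$.
\end{proof}

\begin{propn}
\label{propn:extra}
Let $\mu$ be a measurable cardinal or $\aleph_0$, and let $\I_\mu$ be the full
subcategory of $\Set$ on $1$ and $\mu$. Then $\I_\mu$ is not absolute, but
$\refl(\A)$ has $\I_\mu$-limits for every small $\A$ whose hom-sets have
cardinality less than $\mu$.
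\end{propn}

\begin{proof}
There is no cone on the identity, as no element of $\mu$ is fixed by every
function $\mu \to \mu$.

Let $D \from \I_\mu \to \refl(\A)$. Choose a nonprincipal $\mu$-complete
ultrafilter $\UU$ on $\mu$. It is $\A$-complete and contains no bounded subset.
Identify elements of $\mu$ with maps $1 \to \mu$. Given $u, v \in \mu$, define
$h_\beta \from \mu \to \mu$ for $\beta < \mu$ by $h_\beta(\alpha) = u$ if
$\alpha < \beta$, and $h_\beta(\alpha) = v$ otherwise. By~\eqref{eq:double},
\[
Du = \lim_{\alpha \to \UU} \lim_{\beta \to \UU} Dh_\beta \of D\alpha
= \lim_{\beta \to \UU} \lim_{\alpha \to \UU} Dh_\beta \of D\alpha = Dv.
\]
So $Du$ is independent of $u$, and $(\id_{D1}, Du)$ is a cone on $D$. It is a
limit cone, since any cone $(r_1, r_\mu)$ satisfies $r_\mu = Du \of r_1$.
\end{proof}

\begin{thm}
\label{thm:meas}
The following conditions on an infinite cardinal $\lambda$ are equivalent:
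\begin{enumerate}
\item there is a universal witness with at most $\lambda$ maps;
\item for every shape $\I$ that is neither empty nor absolute, there is a
small category $\A$ with hom-sets of cardinality at most $\lambda$ such that
$\refl(\A)$ lacks some $\I$-limit;
\item there is no measurable cardinal greater than $\lambda$.
\end{enumerate}
In particular, a universal witness exists if and only if the measurable
cardinals do not form a proper class, and a countable one exists if and only
if there is no measurable cardinal.
\end{thm}

\begin{proof}
Trivially (i) implies~(ii). Proposition~\ref{propn:extra} shows that (ii)
implies~(iii), and Proposition~\ref{propn:witness} that (iii) implies~(i).
\end{proof}

\section{Limits for categories with finite hom-sets}
\label{sec:finite}

When the hom-sets of $\A$ are finite, every ultrafilter is $\A$-complete, and
Proposition~\ref{propn:extra} gives extra limits without any set-theoretic
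hypothesis. To describe all of them, we weaken the notion of cone on the
identity.

\begin{defn}
Let $\I$ be a shape. A subset $S \subseteq \I(k, j)$ is \demph{stable} if for
every $m \in \I$ and all ultrafilters $\UU$ on $\I(k, m)$ and $\UU'$ on $\I(m,
j)$,
\[
\lim_{g \to \UU} \lim_{h \to \UU'} \chi_S(hg)
= \lim_{h \to \UU'} \lim_{g \to \UU} \chi_S(hg).
\]
A \demph{stable cone} on $\I$ is an object $k$ together with an ultrafilter
$\UU_i$ on $\I(k, i)$ for each $i \in \I$, such that
\begin{equation}
\label{eq:stable}
S \in \UU_j \iff \{g : fg \in S\} \in \UU_i
\end{equation}
for all maps $f \from i \to j$ and all stable $S \subseteq \I(k, j)$.
\end{defn}

Write $2 = \{0, 1\}$, and give its powers the product topology. A $2$-space
$(X, F)$ is \demph{closed} if $F$ is closed in $2^X$ and the image of $X$ is
closed in $2^F$.

\begin{lemma}
\label{lemma:closed}
The finite $2$-spaces are dense and codense in the closed $2$-spaces.
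\end{lemma}

\begin{proof}
Let $\B$ be the category of closed $2$-spaces, and let $b = (X, F)$ and $b' =
(X', F')$ be objects. A transformation $\B(-, b) \to \B(-, b')$ on finite
spaces is composition with a unique function $h \from X \to X'$. Apply it to
the inclusion of a finite nonempty $X_0 \subseteq X$, equipped with the
restrictions of the members of $F$. This shows that for $f' \in F'$, the
function $f'h$ agrees on $X_0$ with a member of $F$. Since $F$ is closed, $f'h
\in F$. So $h$ is a map, proving density.

Let $\Omega$ be the set $2$ equipped with the constants and the identity, so
that $\B(b, \Omega) = F$. Take a transformation $\alpha \from \B(b, -) \to
\B(b', -)$ on finite spaces. Given $f_1, \ldots, f_n \in F$, equip the image
$X_0$ of $(f_1, \ldots, f_n) \from X \to 2^n$ with the constants and the
projections. Each $f_i$ factors through the map $b \to X_0$, so by naturality,
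$(\alpha f_1, \ldots, \alpha f_n)$ takes values in $X_0$.

Hence for $x' \in X'$, the function $f \mapsto (\alpha f)(x')$ lies in the
closure of $X$ in $2^F$, and is evaluation at a unique $h(x') \in X$. Then $fh
= \alpha f \in F'$, so $h$ is a map $b' \to b$. It induces $\alpha$ at every
finite space, since maps to $\Omega$ separate points.
\end{proof}

\begin{thm}
\label{thm:stable}
The following conditions on a shape $\I$ are equivalent:
\begin{enumerate}
\item $\refl(\A)$ has $\I$-limits for every small category $\A$ with finite
hom-sets;
\item $\I$ is empty or admits a stable cone.
\end{enumerate}
\end{thm}

\begin{proof}
The empty shape satisfies~(i) by Theorem~\ref{thm:main}, so let $\I$ be
nonempty.

Suppose that $(k, (\UU_i))$ is a stable cone. Let $D \from \I \to \refl(\A)$
have pointwise limit $(p_i \from L \to Di)$, and put
\[
u_i = \lim_{g \to \UU_i} Dg \from Dk \to Di.
\]
For $x \in (Dk)(a)$, $\xi \in (Dj)^\vee(c)$ and $w \in \A(a, c)$, the set
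\[
S = \{ g \in \I(k, j) : \xi((Dg)(x)) = w \}
\]
is stable, by~\eqref{eq:double}. For $f \from i \to j$,
condition~\eqref{eq:stable} then says that $\xi(u_j(x)) = w$ if and only if
$\xi((Df)(u_i(x))) = w$. So $u_j = Df \of u_i$, and the $u_i$ induce a map $u
\from Dk \to L$. Moreover, $u_i p_k = \lim_{g \to \UU_i} (Dg \of p_k) = p_i$,
so $u p_k = \id_L$. Thus $\eta_L$ is a retract of the isomorphism
$\eta_{Dk}$, and $L$ is reflexive.

Conversely, assume~(i). Let $\CC$ be the preorder reflection of $\I$. If no
object of $\I$ had maps to all objects, then the pointwise limit of $\I \to
\CC \to \refl(\CC^+)$ would be empty on $\CC$, with at least two elements at
$z$. This contradicts Lemma~\ref{lemma:min}. So we can fix $k$ such that every
$\I(k, m)$ is nonempty.

Let $\Sigma$ be a finite set of stable subsets $S \subseteq \I(k, j_S)$. We
construct a diagram of closed $2$-spaces. For $m \in \I$, call a function
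$\I(k, m) \to 2$ \emph{basic} if it is constant or of the form $\chi_S(h \of
-)$, with $S \in \Sigma$ and $h \from m \to j_S$. Let $F_m$ be the closure of
the basic functions in $2^{\I(k, m)}$. Since $\Sigma$ is finite, $F_m$ consists
of the constants and the functions $\lim_{h \to \UU'} \chi_S(h \of -)$.

Let $X_m$ be the closure of the image of $\I(k, m)$ in $2^{F_m}$. It is
nonempty, and consists of the points
\[
x_\UU \from \gamma \mapsto \lim_{g \to \UU} \gamma(g)
\]
for ultrafilters $\UU$ on $\I(k, m)$. Regard the members of $F_m$ as functions
on $X_m$. Stability says that $\lim_{h \to \UU'} \chi_S(h \of -)$ is the
pointwise limit of the functions $\chi_S(h \of -)$ on all of $X_m$. So $F_m$ is
also the closure of the basic functions in $2^{X_m}$, and $(X_m, F_m)$ is a
closed $2$-space.

For $f \from m \to m'$, the continuous map $\gamma \mapsto \gamma(f \of -)$
preserves basic functions, so sends $F_{m'}$ into $F_m$. The induced
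continuous map $2^{F_m} \to 2^{F_{m'}}$ sends the point $g$ to the point $fg$,
so restricts to a map of spaces $X_m \to X_{m'}$. This defines a diagram on
$\I$.

Let $\TT$ be a skeleton of the category of finite $2$-spaces. Then $\TT^+$ has
finite hom-sets, so by Lemmas~\ref{lemma:points} and~\ref{lemma:closed}, our
diagram has a cone with vertex $1$. Write its components as $x_{\UU_i} \in
X_i$. Evaluating the cone equations at $\chi_S$ gives~\eqref{eq:stable} for all
$S \in \Sigma$ and all maps $f$ into $j_S$.

The families $(\UU_i)$ with this property thus form a nonempty closed subset
of the product, over $i \in \I$, of the Stone--\v{C}ech compactifications of
the sets $\I(k, i)$. By compactness, some family has the property for every
$\Sigma$, and it is a stable cone.
\end{proof}

For groups, the answer can be made explicit. We use a standard consequence of
the theorems of Ryll-Nardzewski and Ellis (\cite{BJM}, Chapter~4): if a compact
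Hausdorff monoid has separately continuous multiplication and a dense group of
units, then its minimal two-sided ideal is a compact topological group.

\begin{cor}
The following conditions on a group $G$, regarded as a shape, are equivalent:
\begin{enumerate}
\item $\refl(\A)$ has $G$-limits for every small $\A$ with finite hom-sets;
\item $\refl(\A)$ has $G$-limits for every finite $\A$;
\item $G$ has no nontrivial finite quotient.
\end{enumerate}
\end{cor}

\begin{proof}
Trivially (i) implies~(ii). If $Q$ is a nontrivial finite quotient of $G$, then
the pointwise limit of $G \to Q \to \refl(Q^+)$ is empty on $Q$ and has two
elements at $z$. So (ii) implies~(iii), by Lemma~\ref{lemma:min}.

Assume~(iii), and let $G$ act on $X \in \refl(\A)$, where $\A$ has finite
hom-sets. By the proof of Lemma~\ref{lemma:ultra}, the endomorphisms of $X$
form a closed subspace of a product of finite sets, and composition is
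separately continuous. Let $M$ be the closure of the image of $G$. Its minimal
ideal is a compact, totally disconnected group, hence profinite. Let $u$ be
the identity of that group.

The map $g \mapsto gu$ is a homomorphism from $G$ to a profinite group, so it
is trivial by~(iii). Hence $u$ maps $X$ into the subfunctor $X^G$ of fixed
points. Being in the closure of the image of $G$, it restricts to the identity
on $X^G$. So $X^G$ is a retract of $X$, and is reflexive.
\end{proof}

\begin{remark}
Two refinements are not settled here. For shapes other than groups, we have
not determined which limits exist in the reflexive completion of every
\emph{finite} category. And when there is a measurable cardinal greater than
$\lambda$, Proposition~\ref{propn:extra} gives extra limits for categories with
hom-sets of cardinality at most $\lambda$, but we have not listed them all.
\end{remark}

\end{document}
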